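# Optimal Rates and Key Costs for Quantum Steganography in Thermal Light

Claude

*Autonomous unpublished manuscript*

**Abstract.** A message sent over an optical channel can be hidden by making the light look thermal. The Fock and coherent state encodings of Avritzer and Brun carry at most one bit per mode over a noiseless channel, and their reliable coherent state encodings consume key at a positive rate. We find the limits of this task. On $N$ noiseless modes of mean photon number $\bar n$, coherent states can carry the full thermal entropy. The shortest key that allows this, with trace distance $\delta\to0$ from thermal light and $\ln(1/\delta)=o(N)$, has length $(1+o(1))\ln(1+1/\bar n)\sqrt{2\bar nN\ln(1/\delta)}$ nats. A key of this order is necessary at every positive rate, although Fock states need none. We also find the optimal trade-off between communication rate and key rate under loss and noise, for joint, heterodyne and homodyne detection, with fidelity approaching 1 and with fidelity exactly 1. One of these six converses uses the recently announced entropy photon-number inequality.

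## I. Introduction

Herodotus relates that Demaratus warned Sparta of the Persian invasion by writing on the wood of a tablet and covering it with wax. The guards saw a blank tablet and let it pass. A cipher would have kept them from reading the warning, but it would also have shown them that there was something to read. Steganography aims to conceal that fact.

In an optical channel, the blank tablet is thermal noise. Alice sends light to Bob, and an eavesdropper, Eve, who may perform any measurement on it, should find it thermal. We ask how much Alice can communicate, and how much secret key she and Bob must share, if her only source is a modulated laser.

Avritzer and Brun [1] posed this problem, building on work for qubit channels [2]. They gave binary encodings for a noiseless channel, found that their Fock encoding outperformed their coherent encodings, and left noisy channels open. Later work produced artificial thermal light experimentally [3] and extended the approach to entanglement sharing [4].

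Several general results are close to ours. A sender with unrestricted states can communicate at the entropy of a noiseless cover without key, both classically [5] and quantumly [6]. Coherent states attain the ordinary capacity of optical channels [7]. Channel resolvability [8] gives achievable key rates for hidden communication [6,9]. ZivariFard, Wang and Ashikhmin [10] recently obtained the optimal region for discrete classical channels and achievable rates for finite-dimensional quantum ones. Exact disguise has been studied for discrete channels [11]. Key lengths are also known in the square-root-law regime [12], where the communication rate is zero. These results do not determine the key cost of restricting Alice to coherent states. To our knowledge, the key-length law (Theorems 1 and 2) and the optimal optical trade-offs (Theorem 3) are new. The coding method behind Theorem 3 is the standard one of [6,8–10], and our contribution there lies in the converses.

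Sections II and III set up the problem. Section IV treats the noiseless channel, and Section V treats noise and practical receivers. Section VI compares performance with [1], and Section VII lists open questions. The theorems are proved in the Appendix.

## II. Measures of Rate, Key and Secrecy

Logarithms are natural unless we specify bits. The thermal state $\tau_y$ of mean photon number $y$ has entropy
$$g(y)=(y+1)\ln(y+1)-y\ln y .$$
Fix $\bar n>0$. On $N$ modes, Eve expects $\tau=\tau_{\bar n}^{\otimes N}$.

A *code* has $M$ messages $m$ and $L$ keys $k$, independent and uniformly distributed. We write $i=(m,k)$ and $D=ML$. Alice sends a state $\rho_i$, and Bob applies a POVM $\{\Lambda_{mk}\}_m$ chosen by the key. The code is public. It is a *coherent code* if
$$\rho_i=\int P_i(d\alpha)\,|\alpha\rangle\langle\alpha|$$
for probability measures $P_i$ on $\mathbb C^N$. Thus Alice may use any private randomness and any classical correlations between modes.

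The channel $\mathcal E$ is a thermal attenuator of transmissivity $0<\eta<1$ that adds $\nu\ge0$ photons, so $\mathcal E(\tau_y)=\tau_{\eta y+\nu}$. We also allow the noiseless case $\eta=1$, $\nu=0$. Eve may inspect all the light as it leaves Alice. The error probability and the distance from the cover are
$$\epsilon=1-\frac1D\sum_i\operatorname{Tr}\Lambda_i\mathcal E^{\otimes N}(\rho_i),\qquad
\delta=\frac12\Big\|\frac1D\sum_i\rho_i-\tau\Big\|_1 .$$

With equal priors, Eve misjudges whether Alice is communicating with probability at least $(1-\delta)/2$. The fidelity obeys $\sqrt F\ge1-\delta$. Both statements concern the whole block. As in [1], secrecy is averaged over messages, and encrypting their content is a separate task.

A sequence of codes has communication rate $R$ and key rate $K$ if $N^{-1}\ln M\to R$ and $N^{-1}\ln L\to K$.

## III. Disguising a Block of Modes as Thermal Noise

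Let $\Pi_T$ project onto the *shell* of states with $T$ photons in total. Its dimension $d_T=\binom{N+T-1}{T}$ satisfies
$$\frac{d_T}{d_{T-1}}=\frac{N+T-1}{T},\qquad \ln d_T=Ng(T/N)+O(\ln N)\quad\text{for }T=O(N).\tag{1}$$
Let $G$ be the law of $N$ independent circular complex Gaussians of variance $\bar n$. The cover has two decompositions:
$$\tau=\int G(d\alpha)|\alpha\rangle\langle\alpha|=\sum_Tp_T\Pi_T,\qquad p_T=\frac{\bar n^T}{(\bar n+1)^{N+T}} .$$

Shell $T$ is the symmetric subspace of $(\mathbb C^N)^{\otimes T}$. For a unit vector $\psi$, randomizing the overall phase of $|r\psi\rangle$ gives a mixture of the states $\psi^{\otimes T}$, with $T$ Poisson of mean $r^2$. For uniformly random $\psi$, Schur's lemma gives
$$\mathbb E\,|\psi\rangle\langle\psi|^{\otimes T}=\Pi_T/d_T .\tag{2}$$

Our lower bound on the key uses the fact that photon subtraction leaves coherent states unchanged. With $\mathcal A(X)=\sum_{u=1}^Na_uXa_u^\dagger$,
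$$\mathcal A(|\alpha\rangle\langle\alpha|)=|\alpha|^2\,|\alpha\rangle\langle\alpha| .\tag{3}$$

## IV. Mappings for the Noiseless Channel

### A. Fock State Methods

As a benchmark, we adapt the enumeration idea of [5]. Alice draws a Fock string from $\tau$. Let $s\in\{0,\dots,d_T-1\}$ be its rank within its shell. If $s<M\lfloor d_T/M\rfloor$, she replaces $s$ by $M\lfloor s/M\rfloor+m$, where $0\le m<M$. She sends the resulting string, and Bob outputs its rank modulo $M$.

The rank remains uniform, so $\delta=0$ without any key. For $R<R'<g(\bar n)$,
$$\epsilon\le\sum_Tp_T\min(M,d_T)\le\Pr\big[p_T>e^{-NR'}\big]+(\bar n+1)Me^{-NR'}\to0$$
by the law of large numbers. No code with $\epsilon,\delta\to0$ exceeds the rate $g(\bar n)$, by Lemma 1 and the Holevo bound.

### B. Coherent State Methods

Assign a unit vector $\psi_i\in\mathbb C^N$ to each message–key pair. For a large constant $C$, put
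$$I=[N\bar n-C\sqrt N,\ N\bar n+C\sqrt N].$$
Alice privately draws $\alpha\sim G$ and a uniform phase $\phi$. If $|\alpha|^2\in I$, she sends the coherent state of amplitude $|\alpha|e^{i\phi}\psi_i$. Otherwise she sends $|\alpha\rangle$ and accepts an error. Bob measures $T$ and then distinguishes the $M$ states $\psi_{mk}^{\otimes T}$.

For the next two theorems, fix $0<\epsilon_0<1$ and a positive sequence $\delta_N\to0$ with $\ln(1/\delta_N)=o(N)$. Define
$$\beta=\ln(1+1/\bar n),\qquad \ell_N=\sqrt{2\bar nN\ln(1/\delta_N)} .$$

**Theorem 1.** *On the noiseless channel, for large $N$, there are coherent codes with $\epsilon\le\epsilon_0$, $\delta\le\delta_N$, and*
$$\ln M=Ng(\bar n)-O(\sqrt N),\qquad \ln L\le(\beta+o(1))\,\ell_N .$$

Every lower rate is obtained with the same key by filling part of the message with private random bits.

### C. The Minimum Key

For $0\le y\le\bar n$, let
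$$\Psi(y)=g(y)-\int_y^{\bar n}\ln\Big(1-\frac{y}{s(s+1)}\Big)ds .$$
This function is continuous, with $\Psi(0)=0$ and $\Psi(\bar n)=g(\bar n)$. It is strictly increasing, since $\Psi'(y)=\int_y^{\bar n}ds/(s^2+s-y)$ in the interior. For $0<R\le g(\bar n)$, define
$$\kappa(R)=-\ln\Big(1-\frac{\Psi^{-1}(R)}{\bar n(\bar n+1)}\Big).$$
Then $\kappa(R)>0$ and $\kappa(g(\bar n))=\beta$.

**Theorem 2.** *Every sequence of coherent codes with $\epsilon\le\epsilon_0$, $\delta\le\delta_N$ and $\liminf N^{-1}\ln M\ge R$ satisfies*
$$\ln L\ge(\kappa(R)-o(1))\,\ell_N ,$$
*whatever measurement Bob uses.*

At the full rate, the minimum key length is therefore $(1+o(1))\beta\ell_N$. At every positive rate it is $\Theta(\ell_N)$. In particular, no keyless coherent code has positive rate with $\epsilon,\delta\to0$.

The cause is shot noise. With probability about $e^{-j^2/2N\bar n}$, a laser pulse contains $j$ more photons than intended. The disguise must therefore hold up to $j\approx\ell_N$, in shells that are larger by a factor of about $e^{\beta j}$. The message must fit in the typical shells, so the key has to supply the missing randomness.

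## V. Mappings for Noisy Channels and Practical Receivers

We consider three receivers. The *joint* receiver may use any POVM. The *heterodyne* receiver heterodynes each mode. The *homodyne* receiver measures the fixed quadrature $q=(a+a^\dagger)/\sqrt2$ of each mode. The last two may process their outcomes in any way using the key.

Choose $0<x<\bar n$. Alice sends $|U_i+\xi\rangle$, where $U_i$ is a Gaussian codeword and $\xi$ is private Gaussian noise. In each quadrature that Bob uses, the noise supplies a fraction $x/\bar n$ of the variance of $G$, and the codeword supplies the rest. For homodyne detection, the unused quadrature is all noise.

Each $\rho_i$ is then a displacement of $\gamma_x^{\otimes N}$. Here $\gamma_x=\tau_x$ for the first two receivers. For homodyne detection, $\gamma_x$ is the centered Gaussian state with covariance $\operatorname{diag}(x+\frac12,\bar n+\frac12)$.

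Define the rate $r(x)$ and two costs, $c(x)=g(\bar n)-S(\gamma_x)$ and $c_0(x)$, as follows.

| Receiver | $r(x)$ | $c(x)$ | $c_0(x)$ |
|---|---|---|---|
| Joint | $g(\eta\bar n+\nu)-g(\eta x+\nu)$ | $g(\bar n)-g(x)$ | $\ln\frac{\bar n}x$ |
| Heterodyne | $\ln\frac{1+\nu+\eta\bar n}{1+\nu+\eta x}$ | $g(\bar n)-g(x)$ | $\ln\frac{\bar n}x$ |
| Homodyne | $\frac12\ln\frac{1+2\nu+2\eta\bar n}{1+2\nu+2\eta x}$ | $g(\bar n)-g\big(\sqrt{(x+\frac12)(\bar n+\frac12)}-\frac12\big)$ | $\frac12\ln\frac{\bar n}x$ |

We will use the following inequality for $N$-mode states of finite energy:
$$S(\mathcal E^{\otimes N}(\rho))\ge Ng\big(\eta\,g^{-1}(S(\rho)/N)+\nu\big).\tag{4}$$
It is trivial for the noiseless channel, and De Palma [13] proved it for $\nu\ge\eta$. The general case follows from the entropy photon-number inequality, whose proof was announced in the preprint [14]. See [15] for an independent partial result.

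**Theorem 3.** *Fix one of the three receivers and a rate $R=r(x)$, where $0<x<\bar n$. Consider coherent codes of rate $R$ with $\epsilon\to0$.*

*(a) If $\delta\to0$ is required, the infimum of achievable key rates is $c(x)-r(x)$. Nonclassical states cannot lower it.*

*(b) If $\delta=0$ is required, the infimum is $c_0(x)-r(x)$.*

*The lower bound in (a) for the joint receiver with $\nu<\eta<1$ assumes (4) as announced in [14]. No other case depends on [14].*

For the joint receiver, $r(0)$ is the capacity at mean photon number $\bar n$ without any disguise [7]. By Lemma 1, no steganographic code exceeds it.

## VI. Performance

All the encodings of [1] are binary. The explicit Fock encoding there has rate $h_2(1/(\bar n+1))=g(\bar n)/(\bar n+1)$, where $h_2$ is the binary entropy. Theorem 1 multiplies this rate by $\bar n+1$, using only coherent states and zero key rate.

The gain does not require joint detection. On the noiseless channel, homodyne detection approaches the rate $\frac12\ln(1+2\bar n)$. Since $g(v-\frac12)=\ln v+1-1/(24v^2)+O(v^{-4})$, its optimal key rate is then $1/(12\bar n)+O(\bar n^{-2})$.

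The table evaluates our formulas for $\bar n=3$ on the noiseless channel, in bits per mode. The explicit Fock encoding of [1] gives $0.81$ bits here.

| Receiver | $R$ | $K$ for $\delta\to0$ | $K$ for $\delta=0$ |
|---|---|---|---|
| Homodyne, $x=1/2$ | 0.90 | 0.013 | 0.39 |
| Homodyne, $x\to0$ | 1.40 | 0.031 | $\infty$ |
| Heterodyne, $x\to0$ | 2.00 | 1.25 | $\infty$ |
| Joint, $x=1$ | 1.25 | 0 | 0.34 |
| Joint, $x\to0$ | 3.25 | 0 | $\infty$ |

Fidelity exactly 1 is expensive for a laser. With unrestricted states it costs no extra key, by Lemma 1.

## VII. Discussion and Future Work

Coherent and Fock states have the same steganographic capacity on a noiseless channel. The advantage of Fock states lies in the key. They need none, while coherent states need $\Theta(\sqrt{N\ln(1/\delta)})$ for an approximate disguise and a linear amount for an exact one.

Three questions remain open. The constants in Theorems 1 and 2 agree only at the full rate. Our coherent codes are random, and we give no efficient decoder. Finally, the homodyne phase could depend on the key, as in the vertical angle scheme of [1]. Such receivers obey our joint receiver bounds, but we have not found their exact trade-off.

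## Appendix

We use standard facts from [16], including the gentle measurement bound $\|\rho-\Pi\rho\Pi\|_1\le2\sqrt{\operatorname{Tr}\rho(1-\Pi)}$. We also use the Hayashi–Nagaoka inequality [17]: for operators $0\le S_m\le1$, there is a POVM with
$$1-\Lambda_m\le2(1-S_m)+4\sum_{m'\ne m}S_{m'} .\tag{5}$$
Note that $\sqrt N=o(\ell_N)$, $\ln(1/\delta_N)=o(\ell_N)$ and $\ell_N=o(N)$.

### 1. Making the Average Exactly Thermal

**Lemma 1.** *For any code:*

*(a) There are $X_i\ge0$ with $D^{-1}\sum_iX_i=\tau$ such that the states $D^{-1}\sum_i|i\rangle\langle i|\otimes\rho_i$ and $D^{-1}\sum_i|i\rangle\langle i|\otimes X_i$ have $\sqrt F\ge1-\delta$.*

*(b) There are states $\sigma_i$ with average $\tau$ and $D^{-1}\sum_i\frac12\|\sigma_i-\rho_i\|_1\le2\sqrt{2\delta}$.*

*Proof.* Uhlmann's theorem gives an extension of $\tau$ with the required fidelity to the first state. Dephasing the index does not lower that fidelity. This proves (a).

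The two states in (a) have trace distance at most $\sqrt{2\delta}$. Thus $t_i=\operatorname{Tr}X_i$ has mean 1, and $|t_i-1|$ has mean at most $2\sqrt{2\delta}$. If $t_i>1$, set $\sigma_i=X_i/t_i$. Otherwise set $\sigma_i=X_i+(1-t_i)\omega$, where $\omega$ is the normalized sum of the parts just removed. The average is unchanged and $\|\sigma_i-X_i\|_1=|t_i-1|$, which proves (b). ∎

### 2. Proof of Theorem 1

Draw the $\psi_i$ independently and uniformly. Fix $b>0$ and put
$$T_0=\lfloor N\bar n-2C\sqrt N\rfloor,\qquad T_1=\lceil N\bar n+(1+b)\ell_N\rceil .$$
Let $M$ be the largest power of two not exceeding $d_{T_0}/N$, and let $L=\lceil d_{T_1}/(M\delta_N^4)\rceil$. By (1),
$$\ln M=Ng(\bar n)-O(\sqrt N),\qquad \ln L=(1+b+o(1))\beta\ell_N .$$

*Error.* By Chebyshev's inequality, the probability that $|\alpha|^2\notin I$ or $T<T_0$ is at most $(\bar n^2+\bar n+o(1))/C^2$. Choose $C$ to make this less than $\epsilon_0/2$. In each shell $T\ge T_0$, apply (5) to the projectors onto $\psi_{mk}^{\otimes T}$. By (2), the expected remaining error is at most $4M/d_T\le4/N$.

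*Distance.* Let $w_T$ be the probability that $|\alpha|^2\in I$ and the pulse contains $T$ photons. By (2),
$$\frac1D\sum_i\rho_i-\tau=\sum_Tw_T\Big(\frac1D\sum_i|\psi_i\rangle\langle\psi_i|^{\otimes T}-\frac{\Pi_T}{d_T}\Big).$$
Each bracket has expected squared Hilbert–Schmidt norm at most $1/D$. Its expected trace norm is therefore at most $\sqrt{d_T/D}$, which is at most $\delta_N^2$ for $T\le T_1$.

A Poisson variable of mean $v$ exceeds $v+s$ with probability at most $\exp[-s^2/(2v+2s/3)]$. Hence
$$\sum_{T>T_1}w_T\le\delta_N^{(1+b)^2+o(1)},$$
and $\mathbb E\delta=o(\delta_N)$. By Markov's inequality, some codebook meets both requirements for large $N$. Letting $b\to0$ slowly completes the proof. ∎

### 3. Purity Under Photon Subtraction

Let $Z_{T+j}\ge0$ be supported on shell $T+j$. Define recursively
$$Z_{t-1}=\mathcal A(Z_t)/t,\qquad Q_t=d_t\operatorname{Tr}Z_t^2 .$$
All the $Z_t$ are positive and have the same trace.

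**Lemma 2.** *Fix $0<\kappa<\kappa(R)$. Suppose that $T/N\to\bar n$, $j=o(N)$ and $\liminf N^{-1}\ln D\ge R$. For large $N$, the conditions $\operatorname{Tr}Z_{T+j}\le1$ and $Q_{T+j}\le D$ imply $Q_T\le De^{-\kappa j}$.*

*Proof.* We may assume $Z_{T+j}\ne0$. The Hilbert–Schmidt adjoint of $\mathcal A$ is $\mathcal A^\dagger(X)=\sum_ua_u^\dagger Xa_u$. For $X$ supported on shell $t$, the commutation relations give the familiar $\mathfrak{sl}_2$ identity
$$\mathcal A\mathcal A^\dagger X=\mathcal A^\dagger\mathcal AX+(N+2t)X .$$

Put $v_t=\|\mathcal AZ_t\|_2^2/\|Z_t\|_2^2$. Cauchy–Schwarz gives $\|\mathcal AZ_t\|_2^2\le\|Z_t\|_2\|\mathcal A^\dagger\mathcal AZ_t\|_2$, so
$$v_t\le\frac{\|\mathcal A^\dagger Z_{t-1}\|_2^2}{\|Z_{t-1}\|_2^2}=v_{t-1}+N+2t-2 .$$
It follows that $\Delta_t=t(N+t-1)-v_t$ is nondecreasing in $t$. By (1),
$$\frac{Q_{t-1}}{Q_t}=1-\frac{\Delta_t}{t(N+t-1)} .\tag{6}$$

Suppose that $Q_T>De^{-\kappa j}$ for infinitely many $N$. Then the ratio (6) exceeds $e^{-\kappa}$ for some $t\in(T,T+j]$. Set $y=(1-e^{-\kappa})\bar n(\bar n+1)$, so that $0<y<\bar n$ and $\Psi(y)<R$. Monotonicity gives $\Delta_t\le(y+o(1))N^2$ for all $t\le T$.

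Let $t_0=\lceil yN\rceil$. For $t_0<t\le T$, the fraction subtracted in (6) is at most $1/(1+y)+o(1)$, which is bounded away from 1. Since $Q_{t_0}\le d_{t_0}$, a Riemann sum gives
$$\ln Q_T\le\ln d_{t_0}-\sum_{t=t_0+1}^T\ln\Big(1-\frac{(y+o(1))N^2}{t(N+t-1)}\Big)=N\Psi(y)+o(N).$$
This contradicts $\ln Q_T>\ln D-\kappa j\ge NR-o(N)$. ∎

The lemma holds for every sequence $T$ with $T/N\to\bar n$, so it holds uniformly over $T\in I$.

### 4. Proof of Theorem 2

Any channel can be absorbed into Bob's measurement, so we take the channel to be noiseless. Fix $0<b<1$ and $0<\kappa<\kappa(R)$, and let $j=\lfloor b\ell_N\rfloor$. We bound Bob's success probability after $j$ photon subtractions from below and from above.

*Step 1: typical energies.* Let $\Pi_I=\sum_{T\in I}\Pi_T$ and $\theta=\bar n(\bar n+1)/C^2+\delta_N$. By Chebyshev's inequality, the average transmitted state has weight at most $\theta$ outside $\Pi_I$. Put $E_0=N\bar n-2C\sqrt N$. The same inequality gives $\langle\alpha|\Pi_I|\alpha\rangle\le\theta$ whenever $|\alpha|^2<E_0$. By gentle measurement, for large $C$ and $N$,
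$$\frac1D\sum_i\int_{|\alpha|^2\ge E_0}P_i(d\alpha)\,\langle\alpha|\Pi_I\Lambda_i\Pi_I|\alpha\rangle\ge1-\epsilon_0-2\sqrt\theta-\theta\ge\frac{1-\epsilon_0}2 .\tag{7}$$

*Step 2: subtraction.* Let $T_+$ be the largest integer in $I$, and define
$$\mathcal S(X)=\frac{T_+!}{(T_++j)!}\,\Pi_I\mathcal A^j(X)\Pi_I .$$
On shell $T+j$, the map $\mathcal A^j$ multiplies the trace by $(T+j)!/T!$, which increases with $T$. Hence $\mathcal S$ is completely positive and does not increase the trace.

By (3), $\mathcal S(|\alpha\rangle\langle\alpha|)$ is a multiple of $\Pi_I|\alpha\rangle\langle\alpha|\Pi_I$. For $|\alpha|^2\ge E_0$, the multiple is at least
$$\prod_{s=1}^j\frac{E_0}{T_++s}\ge\exp\Big(-\sum_{s=1}^j\frac{3C\sqrt N+s}{E_0}\Big)=\delta_N^{\,b^2+o(1)} .$$
Together with (7), this gives
$$p:=\frac1D\sum_i\operatorname{Tr}\Lambda_i\mathcal S(\rho_i)\ge\delta_N^{\,b^2+o(1)} .$$

*Step 3: exact average.* Take $X_i$ from Lemma 1(a), and call $i$ *good* if $t_i=\operatorname{Tr}X_i\le4$. Monotonicity of fidelity gives $D^{-1}\sum_i(\sqrt{t_i}-1)^2\le2\delta_N$. So all but a fraction $2\delta_N$ of the indices are good.

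The two states in Lemma 1(a) have purifications within norm distance $\sqrt{2\delta_N}$. The square roots of their probabilities of passing any test differ by at most this amount. Applying this to the test $\sum_{i\text{ good}}|i\rangle\langle i|\otimes\mathcal S^\dagger(\Lambda_i)$ gives
$$p':=\frac1D\sum_{i\text{ good}}\operatorname{Tr}\Lambda_i\mathcal S(X_i)\ge\big(\sqrt{p-2\delta_N}-\sqrt{2\delta_N}\big)^2\ge\delta_N\tag{8}$$
for large $N$, because $b<1$.

*Step 4: upper bound.* Let $W=O(\sqrt N)$ be the number of integers in $I$. The pinching inequality gives
$$\mathcal S(X_i)\le W\sum_{T\in I}\Pi_T\mathcal S(X_i)\Pi_T .$$
For good $i$ and $T\in I$, start the recursion of Lemma 2 at $Z_{T+j}=\frac14\Pi_{T+j}X_i\Pi_{T+j}$. Then $\Pi_T\mathcal S(X_i)\Pi_T\le4Z_T$ and $\operatorname{Tr}Z_{T+j}\le1$. Since $X_i\le D\tau$ and $p_td_t\le1$, we also have $Q_{T+j}\le D$.

Lemma 2, Cauchy–Schwarz and $0\le\Lambda_i\le1$ now give
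$$\operatorname{Tr}\Lambda_iZ_T\le\sqrt{\operatorname{Tr}(\Pi_T\Lambda_i)}\,\sqrt{De^{-\kappa j}/d_T}.$$
The mean of $\operatorname{Tr}\Pi_T\Lambda_i$ over all $i$ is $d_T/M$. By concavity of the square root,
$$p'\le4W^2\sqrt{Le^{-\kappa j}} .$$
Comparing with (8),
$$\ln L\ge\kappa j-2\ln(1/\delta_N)-O(\ln N)=(b\kappa-o(1))\ell_N .$$
Let $b\to1$ and $\kappa\to\kappa(R)$. ∎

### 5. Achievability in Theorem 3

Draw the codewords $U_i$ of Section V independently. We show that $\mathbb E\epsilon\to0$ if $R<r(x)$, and that the disguise succeeds if $R+K$ exceeds the relevant cost. Markov's inequality then selects one codebook with both properties. Continuity in $x$ gives the stated infima. Below, $\zeta>0$ is small.

*Error.* Heterodyne and homodyne detection give classical Gaussian channels from $U$ with mutual information $r(x)$ per mode. Shannon's random coding theorem applies.

For the joint receiver, the outputs are displacements of $\tau_{\eta x+\nu}^{\otimes N}$, with average $\tau_{\eta\bar n+\nu}^{\otimes N}$. Let $\Pi_U$ be the displaced typical projector of the former, of rank at most $e^{N(g(\eta x+\nu)+\zeta)}$. Let $\Pi'$ project onto the eigenvalues of the latter that are at most $e^{-N(g(\eta\bar n+\nu)-\zeta)}$. Both projectors have probability tending to 1. Using $S_m=\Pi'\Pi_{U_{mk}}\Pi'$ in (5) gives
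$$\mathbb E\epsilon\le o(1)+4Me^{-N(r(x)-2\zeta)} .$$

*Approximate disguise.* Let $\Pi$ be a typical projector of $\tau$, of rank at most $e^{N(g(\bar n)+\zeta)}$. Obtain $\rho'_U$ from the codeword state $\rho_U$ by deleting the eigenvalues above $e^{-N(S(\gamma_x)-\zeta)}$. Put $B_U=\Pi\rho'_U\Pi$.

Since $\mathbb E\rho_U=\tau$, typicality and gentle measurement give $\mathbb E\|\rho_U-B_U\|_1\to0$. Also $\operatorname{Tr}B_U^2\le e^{-N(S(\gamma_x)-\zeta)}$. The variance estimate used for Theorem 1 therefore gives
$$\mathbb E\delta\le o(1)+\sqrt{e^{N(c(x)+2\zeta)}/D}.$$

*Exact disguise.* The classical soft covering lemma [8] says that a random codebook of rate above the mutual information reproduces the output law, in expected total variation. Here $I(U;U+\xi)=Nc_0(x)$. So if $R+K>c_0(x)$, the law of Alice's amplitude is within $o(1)$ of $G$. She passes it through a maximal coupling to $G$ before transmitting. This makes $\delta=0$ and adds only $o(1)$ to the error. ∎

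### 6. Two Entropy Inequalities

Write $h$ for differential entropy and $\hat p_u$ for the quadrature conjugate to $q_u$. Let $Y$ be Bob's heterodyne or homodyne outcome after the channel, rescaled to unit gain. For a one-mode Gaussian input of covariance $\Gamma$, the outcome has covariance $\Gamma+b\mathbb 1$ or variance $\Gamma_{qq}+b$, respectively. The constant $b$ is positive except for noiseless homodyne detection.

**Lemma 3.** *For either receiver and $0<x<\bar n$, there are $\lambda>0$ and $\mu\ge0$, with $\mu=0$ for heterodyne detection, such that every $N$-mode state of finite energy satisfies*
$$\Phi(\rho):=h(Y)-\lambda S(\rho)+\mu\sum_u\langle\hat p_u^2\rangle\ \ge\ N\Phi(\gamma_x).$$

The noiseless heterodyne case is due to De Palma [18], and related inequalities without the entropy term appear in [19]. We combine the conditioning argument of [13] with the doubling method used by Geng and Nair [20].

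*Proof.* First assume $b>0$.

*Gaussian states.* Let $\varphi(z)=g(e^z-\frac12)$. Its derivative is $\operatorname{artanh}(w)/w$ with $w=e^{-z}/2$, so $\varphi$ is increasing and concave. A one-mode Gaussian state has entropy $\varphi(z)$, where $e^{2z}=\det\Gamma$. Up to an additive constant, $\Phi$ is bounded below by
$$\ln(e^z+b)-\lambda\varphi(z)\qquad\text{(heterodyne)},$$
$$\tfrac12\ln(e^s+b)-\lambda\varphi\big(\tfrac{s+t}2\big)+\mu e^t\qquad\text{(homodyne)},$$
where $e^s$ and $e^t$ are the two quadrature variances. Equality holds at $\gamma_x$.

Both expressions are convex. Setting their derivatives to zero at $\gamma_x$ determines positive multipliers. With this choice, $\gamma_x$ minimizes $\Phi$ among one-mode Gaussian states.

*Existence of a minimizer.* Let $\Phi_\theta$ be $\Phi$ plus $\theta>0$ times the mean photon number, and let $\Phi_*$ be its one-mode infimum. The density of $Y$ is uniformly bounded, so $h(Y)$ is bounded below. The entropy $S$ grows at most logarithmically with energy. Sublevel sets of $\Phi_\theta$ therefore have bounded energy.

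States of bounded energy form a compact set in trace norm, on which $S$ is continuous [21]. The entropy $h(Y)$ is also continuous there, because the densities converge pointwise, are uniformly bounded, and have bounded second moments [22]. Second moments are lower semicontinuous. Hence a minimizer $\rho_*$ exists. It is centered, since displacement affects only the moment terms.

*Many modes.* Split a state into one mode $A$ and the rest $B$. Data processing gives $I(Y_A;B)\le I(A;B)$, that is,
$$S(AB)\le S(A)+\mathbb E\,S(\rho_{B|Y_A}).$$
With the chain rule for $h$, this yields
$$\Phi_\theta(\rho_{AB})\ge\Phi_\theta(\rho_A)+\mathbb E\,\Phi_\theta(\rho_{B|Y_A}).\tag{9}$$
By induction, $\Phi_\theta\ge N\Phi_*$ on $N$ modes.

*Doubling.* Send $\rho_*\otimes\rho_*$ through a real balanced beam splitter. This rotates the outcomes orthogonally and preserves every term of $\Phi_\theta$. By (9), the first output $\rho'$ satisfies $2\Phi_*\ge\Phi_\theta(\rho')+\Phi_*$, so it too is a minimizer.

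By the quantum central limit theorem [23], the iterates of this operation converge in trace norm to the Gaussian state with the covariance of $\rho_*$. Lower semicontinuity makes that state a minimizer. Thus $\Phi_*\ge\Phi(\gamma_x)$, and we let $\theta\to0$.

For $b=0$, take the limit $b\downarrow0$. The multipliers are continuous in $b$, and differential entropy is upper semicontinuous under weak convergence with converging second moments. ∎

**Lemma 4.** *Let $P$ be a density on $\mathbb C^N$ with finite second moment and finite entropy. Its coherent state mixture $\rho_P$ satisfies*
$$S(\rho_P)\ge Ng\big(e^{h(P)/N}/(\pi e)\big).$$

*Proof.* This is a limit of the published case [13] of (4). Let $P_s$ be the law of $s\alpha$ for $\alpha\sim P$ and $s>1$. The Berezin–Lieb inequality [24] gives
$$S(\rho_{P_s})\ge h(P_s)-N\ln\pi=h(P)+N\ln(s^2/\pi).$$
Apply (4) to $\rho_{P_s}$ with $\eta=\nu=s^{-2}$. The output is $\rho_P$ with $s^{-2}$ noise photons added per mode. As $s\to\infty$, its entropy tends to $S(\rho_P)$, by continuity at bounded energy. Since $g^{-1}(z)\sim e^{z-1}$ for large $z$, the lower bound tends to the stated value. ∎

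### 7. Converse in Theorem 3

Let $\chi$ be the mutual information between $i$ and Bob's system or measurement outcome. Fano's inequality and data processing give $\chi\ge NR-o(N)$. We will prove, for every $0<x<\bar n$, that
$$\ln D\le Nc(x)\quad\Longrightarrow\quad\chi\le Nr(x),\tag{10}$$
with $c_0$ in place of $c$ for part (b).

This suffices. If $R=r(x)$ and $R+K<c(x)$, then $R+K<c(x')$ for some $x'>x$. Applying (10) at $x'$ gives $R\le r(x')<R$, a contradiction.

*Part (a).* Replace the code states by the $\sigma_i$ of Lemma 1(b). The error still tends to zero. Each $\sigma_i\le D\tau$ has finite energy. The Holevo information of $D$ states is at most $\ln D$, so
$$\frac1D\sum_iS(\sigma_i)\ge Ng(\bar n)-\ln D\ge NS(\gamma_x).\tag{11}$$

For the joint receiver, the function $s\mapsto g(\eta g^{-1}(s)+\nu)$ is increasing and convex [25, Lemma 15]. By (4), (11) and Jensen's inequality, the mean output entropy is at least $Ng(\eta x+\nu)$. The average output has entropy $Ng(\eta\bar n+\nu)$, which proves (10).

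For the other two receivers, average Lemma 3 over $i$. In the homodyne case, the mean of $\sum_u\langle\hat p_u^2\rangle$ is $N(\bar n+\frac12)$, its value in $\gamma_x^{\otimes N}$. By (11), $h(Y|i)$ is then at least the outcome entropy of $\gamma_x^{\otimes N}$. Subtracting this from the outcome entropy of $\tau$ gives (10).

*Part (b).* A coherent state mixture determines its mixing measure, since its normally ordered characteristic function is the Fourier transform of that measure. Thus $\delta=0$ forces $D^{-1}\sum_iP_i=G$. Each $P_i\le DG$ has a bounded density and finite second moment.

For joint and heterodyne detection,
$$h(\alpha|i)\ge N\ln(\pi e\bar n)-\ln D\ge N\ln(\pi ex).$$
Bob receives a mixture of the coherent states $|\alpha'\rangle$, where $\alpha'$ is $\sqrt\eta\,\alpha$ plus independent circular Gaussian noise of variance $\nu$. The classical conditional entropy power inequality gives
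$$h(\alpha'|i)\ge N\ln\pi e(\eta x+\nu).$$

The function $t\mapsto g(e^t)$ is increasing and convex, because $y\ln(1+1/y)$ is positive and increasing. By Lemma 4 and Jensen's inequality, the mean output entropy is at least $Ng(\eta x+\nu)$. This proves (10) for the joint receiver.

Heterodyne detection adds circular Gaussian noise of variance 1 to $\alpha'$. The same entropy power inequality, with $\nu+1$ in place of $\nu$, proves (10).

For homodyne detection, $\ln D\le\frac N2\ln(\bar n/x)$ gives $h(\operatorname{Re}\alpha|i)\ge\frac N2\ln(\pi ex)$. Up to scale, the outcome is $\sqrt\eta\operatorname{Re}\alpha$ plus real Gaussian noise of variance $(1+2\nu)/4$. The entropy power inequality again gives (10). ∎

## References

[1] B. Avritzer and T. A. Brun, Phys. Rev. A **109**, 032401 (2024); arXiv:2303.02307.

[2] B. A. Shaw and T. A. Brun, Phys. Rev. A **83**, 022310 (2011); C. Sutherland and T. A. Brun, arXiv:1808.03183.

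[3] H. Weinstein, B. Avritzer, T. A. Brun, and J. L. Habif, arXiv:2405.03881.

[4] B. Avritzer and T. A. Brun, arXiv:2409.09335.

[5] B. Ya. Ryabko and D. B. Ryabko, Probl. Inf. Transm. **45**, 184 (2009).

[6] M. Tahmasbi and M. Bloch, arXiv:1907.09602.

[7] V. Giovannetti et al., Phys. Rev. Lett. **92**, 027902 (2004); V. Giovannetti, R. García-Patrón, N. J. Cerf, and A. S. Holevo, Nat. Photonics **8**, 796 (2014).

[8] T. S. Han and S. Verdú, IEEE Trans. Inf. Theory **39**, 752 (1993); P. Cuff, ibid. **59**, 7071 (2013).

[9] J. Hou and G. Kramer, arXiv:1311.1411; M. R. Bloch, arXiv:1503.08778.

[10] H. ZivariFard, X. Wang, and A. Ashikhmin, arXiv:2609.36162.

[11] L. Yu and V. Y. F. Tan, arXiv:1712.06804.

[12] M. S. Bullock et al., arXiv:1601.06826.

[13] G. De Palma, IEEE Trans. Inf. Theory **65**, 5959 (2019); arXiv:1805.12469.

[14] OpenAI, *The entropy photon-number inequality*, preprint (September 2026), github.com/openai/math.

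[15] S. Beigi and H. Mehrabi, arXiv:2610.28902.

[16] M. M. Wilde, *Quantum Information Theory*, 2nd ed. (Cambridge University Press, 2017).

[17] M. Hayashi and H. Nagaoka, IEEE Trans. Inf. Theory **49**, 1753 (2003).

[18] G. De Palma, Lett. Math. Phys. **108**, 97 (2018).

[19] A. S. Holevo and S. N. Filippov, Lett. Math. Phys. **113**, 10 (2023).

[20] Y. Geng and C. Nair, IEEE Trans. Inf. Theory **60**, 2087 (2014).

[21] A. S. Holevo, *Quantum Systems, Channels, Information* (De Gruyter, 2012), Ch. 11.

[22] M. Godavarti and A. Hero, IEEE Trans. Inf. Theory **50**, 171 (2004).

[23] C. D. Cushen and R. L. Hudson, J. Appl. Probab. **8**, 454 (1971); S. Becker, N. Datta, L. Lami, and C. Rouzé, Commun. Math. Phys. **383**, 223 (2021).

[24] F. A. Berezin, Math. USSR Izv. **6**, 1117 (1972); E. H. Lieb, Commun. Math. Phys. **31**, 327 (1973).

[25] G. De Palma, D. Trevisan, and V. Giovannetti, arXiv:1705.00499.
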